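\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\mld}{\operatorname{mld}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{ACC for $\Rr$-complementary polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the ascending chain condition for $\Rr$-complementary polytopes of generalized pairs of Fano type, answering two questions of Han, Li and Qi. We also show that the ascending chain condition for minimal log discrepancies fails in dimension three if only divisors invariant under an involution are counted.
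\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: introduction}

Let $X\to Z$ be a projective morphism of normal quasi-projective varieties over $\Cc$, and let $\Delta\ge0$ be an $\Rr$-divisor on $X$. We say that $(X/Z,\Delta)$ is \emph{$\Rr$-complementary} if there is an $\Rr$-divisor $G\ge0$ such that
\[
(X,\Delta+G)\text{ is log canonical}\quad\text{and}\quad K_X+\Delta+G\sim_{\Rr,Z}0.
\]
If $X=Z$ is $\Qq$-factorial, this means that $(X,\Delta)$ is log canonical. If $Z$ is a point, it means that $\Delta$ extends to a log Calabi--Yau boundary. Suppose that the dimension is fixed and the coefficients lie in a set with the descending chain condition (DCC). Then log canonical thresholds satisfy the ascending chain condition (ACC) by \cite{HMX14}, and so do $\Rr$-complementary thresholds on varieties of Fano type by \cite{HLS19,Sho20}. For thresholds and complements of generalized pairs, see \cite{BZ16,Che20}.

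\medskip

With several testing divisors, a threshold becomes a polytope. Log canonical threshold polytopes (LCT-polytopes) were shown to satisfy the ACC by Libgober and Musta\c{t}\u{a} on smooth varieties \cite{LM11}, and by Han, Li and Qi on log canonical pairs \cite{HLQ21}. The latter authors ask whether their theorem holds for generalized pairs, and whether it holds for the \emph{$\Rr$-complementary polytopes}
\begin{align*}
R(X/Z,\Delta;&D_1,\ldots,D_s)\coloneqq\\
&\{t\in\Rr_{\ge0}^s\mid (X/Z,\Delta+t_1D_1+\cdots+t_sD_s)\text{ is $\Rr$-complementary}\}.
\end{align*}

Our main result answers both questions. A \emph{generalized divisor} is a non-negative combination of prime divisors on $X$ and relatively nef Cartier divisors on birational models of $X$. The definitions above extend to generalized divisors, see Section \ref{subsec: generalized}. We allow polytopes to be empty or unbounded.

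\begin{theorem}[ACC for $\Rr$-complementary polytopes]\label{thm: main}
Fix positive integers $n,s$ and a DCC set $\Ii\subseteq\Rr_{\ge0}$. Consider all $(X/Z,\Delta;D_1,\ldots,D_s)$ such that
\begin{enumerate}
\item $X$ has dimension $n$ and is of Fano type over $Z$, and
\item $\Delta,D_1,\ldots,D_s$ are generalized divisors on $X/Z$ with coefficients in $\Ii$.
\end{enumerate}
Then the polytopes $R(X/Z,\Delta;D_1,\ldots,D_s)$ satisfy the ACC under inclusion.
\end{theorem}

The case $X=Z$ gives the following statement. For ordinary divisors it is \cite[Theorem 1.1]{HLQ21}.

\begin{corollary}[ACC for generalized LCT-polytopes]\label{cor: lct}
Fix $n,s,\Ii$ as above. Let $X$ be a normal variety of dimension $n$, and let $\Delta,D_1,\ldots,D_s$ be generalized divisors on $X/X$ with coefficients in $\Ii$. Suppose that $(X,\Delta)$ is log canonical and that the traces of the $D_j$ on $X$ are $\Rr$-Cartier. Then the polytopes
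\[
\{t\in\Rr^s_{\ge0}\mid (X,\Delta+t_1D_1+\cdots+t_sD_s)\text{ is log canonical}\}
\]
satisfy the ACC under inclusion.
\end{corollary}

The slopes of the facets are controlled by the next theorem, which extends \cite[Theorem 1.3]{HLQ21} to generalized pairs. Note that the number $c$ may depend on the pair.

\begin{theorem}[Global ACC for linear generalized divisors]\label{thm: global}
Fix a positive integer $n$ and a DCC set $\Ii\subseteq\Rr_{\ge0}$. There is a finite set $\Ii_0$ with the following property. Suppose that
\begin{enumerate}
\item $X$ is a normal projective variety of dimension $n$,
\item $\Theta(\lambda)=\sum_k\theta_k(\lambda)\Theta_k$, $\lambda\in[0,1]$, is a family of generalized divisors, where each $\theta_k$ is affine and $\theta_k(0),\theta_k(1)\in\Ii$,
\item for some $c>0$, $(X,\Theta(\lambda))$ is log canonical for all $\lambda\in[0,c]$, and
\item $K_X+\Theta(\lambda)\equiv0$ for all $\lambda$.
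\end{enumerate}
Then $\theta_k(0),\theta_k(1)\in\Ii_0$ whenever $\Theta_k$ is not numerically trivial.
\end{theorem}

The central problem in this area is Shokurov's ACC conjecture for minimal log discrepancies. Together with lower semicontinuity, a proof of which is given in the recent preprint \cite{Lan26}, it implies the termination of flips \cite{Sho04}. This paper falls short of that problem: we prove neither the conjecture nor termination. In this direction we obtain only a negative result on an equivariant variant.

For a finite group $\Gamma$ acting on a klt germ $o\in X$, let $\mld^\Gamma_o(X)$ be the infimum of the log discrepancies of the prime divisors $E$ over $X$ with center $o$ such that $\ord_E$ is $\Gamma$-invariant.

\begin{theorem}\label{thm: invariant}
Let $a\in(\frac12,1)$ be a rational number with odd denominator. There are klt threefold germs $o\in X$ with an action of $\Gamma=\Zz/2\Zz$ such that $\mld_o^\Gamma(X)=a$ and the Cartier index of $K_X$ at $o$ is arbitrarily large.
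\end{theorem}

Thus the ACC, the gap below $1$, and the bound on the index in terms of the minimal log discrepancy all fail for $\mld^\Gamma$. This does not contradict the usual conjectures, which involve all divisors. A counterexample to the usual index conjecture, with non-klt singularities, is given in \cite{NS26}.

\medskip

Section \ref{sec: sketch} outlines the argument, and Section \ref{sec: preliminaries} states the results that we quote. We prove Theorem \ref{thm: global} in Section \ref{sec: proof} and the other results in Section \ref{sec: final}.

\section{The main ideas in the proof}\label{sec: sketch}

Take an increasing sequence of $\Rr$-complementary polytopes $R_i$. By induction on $s$, their faces in $\{t_s=0\}$ are eventually a fixed polytope $Q$. So $R_i$ is the region under the graph of a concave function $h_i$ on $Q$. There are three steps.

\medskip

First, each facet of the graph is a log canonical condition on a birational contraction of $X_i$, or a Calabi--Yau condition on the fiber of a Mori fiber space. This dichotomy is standard in the theory of complements, see \cite{PS09,Bir19,HLS19}.

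\medskip

Second, Theorem \ref{thm: global} shows that the values and the directional derivatives of $h_i$ stabilize at every point of $Q$. Its proof follows the plan of \cite[\S4]{HLQ21}, which goes back to Shokurov and \cite{MP04}. We reduce to Fano varieties of Picard number one. If they are unbounded, we extract a divisor of very small log discrepancy and return to Picard number one. Each round adds a boundary component with coefficient $1$ at $\lambda=0$, and there can be at most $n+1$ of these. The difficulty is to keep the components found earlier. In \cite{HLQ21} this is done by analyzing a two ray game. We choose instead an MMP that cannot contract any of them (Lemma \ref{lem: mmp}). This argument treats divisors and nef parts in the same way.

\medskip

Third, stabilization along segments implies stabilization on $Q$ (Lemma \ref{lem: convex}). This is a variant of Klee's characterization of polyhedra by their plane sections \cite{Kle59}, and it replaces the convex geometry of \cite[\S5]{HLQ21}.

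\medskip

The proof of Theorem \ref{thm: invariant} is independent. On $xy=f$, a divisor invariant under $x\leftrightarrow y$ gives $f$ an even order. By choosing the Newton polygon of $f$, we can prescribe the parity of this order along all the relevant valuations.

\section{Preliminaries}\label{sec: preliminaries}

Varieties are quasi-projective over $\Cc$. We write $a(E,X)$ for the \emph{log} discrepancy of a prime divisor $E$ over $X$, and lc for log canonical.

\subsection{Arithmetic of sets}

We always enlarge a DCC set $\Ii\subseteq\Rr_{\ge0}$ so that it contains $0$ and $1$. Every sequence in $\Ii$ has a non-decreasing subsequence. Finite unions, sums and products of such sets are DCC. It is also standard that the set $\sum\Ii$ of finite sums of elements of $\Ii$ and the set
\[
D(\Ii)\coloneqq\Big\{\frac{m-1+y}{m}\ \Big|\ m\in\Zz_{>0},\ y\in{\textstyle\sum}\Ii,\ y\le1\Big\}
\]
are DCC, see \cite[\S3.4]{HMX14}. The terms of a sequence in $[0,1]$ converging to $1$ form a DCC set.

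\begin{lemma}\label{lem: finite}
If $J\subseteq\Rr$ is finite, then only finitely many $x\in\Ii$ satisfy $x+y\in J$ for some $y\in\sum\Ii$.
\end{lemma}

\begin{proof}
Otherwise some element of $J$ can be written as $x_i+y_i$ with $x_i$ strictly increasing. Then $y_i$ is strictly decreasing, which is impossible.
\end{proof}

\subsection{Generalized pairs}\label{subsec: generalized}

We use the generalized pairs of \cite{BZ16}, in the following notation. A \emph{component} on $X/Z$ is either a prime divisor on $X$, or a Cartier divisor $M$, nef over $Z$, on a projective birational model $g\colon W\to X$. In the second case we call it a \emph{nef component}, identify it with its pullbacks, and call $g_*M$ its \emph{trace} on $X$. A prime divisor is its own trace.

A \emph{generalized divisor} is a finite formal sum $\Theta=\sum\theta_k\Theta_k$ of components, with $\theta_k\ge0$ and the prime divisors distinct. In intersection numbers and in expressions such as $K_X+\Theta$, it stands for its trace. To transform $\Theta$ to another birational model, we take birational transforms of the prime divisors and keep the nef components.

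Suppose that $K_X+\Theta$ is $\Rr$-Cartier. Let $g\colon W\to X$ be a log resolution carrying the nef part $M$ of $\Theta$, and write
\[
K_W+B_W+M=g^*(K_X+\Theta),\qquad a(E,X,\Theta)\coloneqq1-\mult_EB_W.
\]
The pair $(X,\Theta)$ is \emph{lc} if these numbers are non-negative. This can be checked on a single such $W$. If $X$ is $\Qq$-factorial, then
\begin{equation}\label{eq: discrepancy}
a(E,X,\Theta)=a(E,X)-\sum_k\theta_k\ord_E\Theta_k.
\end{equation}
Here $\ord_EM\coloneqq\mult_E(g^*g_*M-M)$ for a nef component $M$. This is non-negative by the negativity lemma, and it vanishes if $E$ is a divisor on $X$. In the definition of $\Rr$-complementary, $G$ is always an ordinary effective $\Rr$-divisor.

If $Z$ is a point, a component is \emph{non-trivial} if it is a prime divisor or a nef component $M\not\equiv0$. For a very ample divisor $H$, the degree $\Theta_k\cdot H^{\dim X-1}$ is a non-negative integer, and it is positive exactly when $\Theta_k$ is non-trivial.

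\begin{definition}
A \emph{linear generalized divisor with coefficients in $\Ii$} is a family $\Theta(\lambda)$ as in Theorem \ref{thm: global}(2), with $K_X+\Theta(\lambda)$ $\Rr$-Cartier. The pair is \emph{lc near $0$} if it satisfies Theorem \ref{thm: global}(3).
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{BZ16}}]\label{thm: BZ}
Fix $n$ and a DCC set $\Ii$. Let $(X,\Theta)$ be a projective lc generalized pair of dimension $n$, with coefficients in $\Ii$ and $K_X+\Theta\equiv0$. Then the coefficients of the non-trivial components of $\Theta$ lie in a finite set depending only on $n$ and $\Ii$.
\end{theorem}

In \cite{BZ16}, numerically trivial nef components are assumed to be absent. They can be discarded after passing to a $\Qq$-factorial crepant model.

\subsection{Dlt modification and adjunction}\label{subsec: adjunction}

We use three results from \cite[\S4]{BZ16}.

\begin{enumerate}
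\item (Lemma 4.5 and its proof.) An lc generalized pair $(X,\Theta)$ has a \emph{dlt modification} $f\colon(Y,\Theta_Y)\to(X,\Theta)$. This is a crepant projective birational morphism such that $Y$ is $\Qq$-factorial, $Y$ with the divisorial part of $\Theta_Y$ is dlt, and every $f$-exceptional divisor has coefficient $1$. We may require that $f$ extracts a given exceptional divisor of log discrepancy $0$.

\item (Lemma 4.4.) Suppose that $X$ is projective, $\Qq$-factorial and klt, that $(X,\Theta)$ is lc, and that $K_X+\Theta$ is not pseudo-effective. Then some $(K_X+\Theta)$-MMP ends with a Mori fiber space whose total space is $\Qq$-factorial and klt.

\item (Remark 4.8 and the proof of Proposition 4.9.) Let $Y$ be as in (1), and write $\Theta_Y=S+\sum\theta_k\Theta_k$, where $S$ is a prime divisor. For each prime divisor $V$ on $S$ there are $m_V\in\Zz_{>0}$ and $r_{k,V}\in\Zz_{\ge0}$, independent of the $\theta_k$, such that
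\[
(K_Y+S)|_S=K_S+\sum_V\frac{m_V-1}{m_V}V,\qquad
\Theta_k|_S=N_k+\sum_V\frac{r_{k,V}}{m_V}V.
\]
Here $N_k=0$ if $\Theta_k$ is a prime divisor. Otherwise $N_k$ is the trace of the nef component obtained by restriction to the birational transform of $S$. The resulting generalized pair on $S$ is lc whenever $(Y,\Theta_Y)$ is lc.
\end{enumerate}

\subsection{Varieties of Fano type}\label{subsec: fano}

A variety $X$ is \emph{of Fano type} over $Z$ if there is a klt pair $(X,B)$ with $-(K_X+B)$ ample over $Z$. Such an $X$ has a small $\Qq$-factorialization, which is again of Fano type over $Z$.

Suppose that $X$ is also $\Qq$-factorial. By \cite{BCHM10}, see also \cite[\S2]{PS09}, it is a Mori dream space over $Z$. Thus for every $\Rr$-divisor $L$ there is an $L$-MMP over $Z$ which ends with a Mori fiber space, or with a model on which $L$ is semiample over $Z$. Moreover, there are only finitely many birational contractions $X\dashrightarrow X'$ over $Z$ with $X'$ $\Qq$-factorial and projective over $Z$, and each $X'$ has only finitely many extremal contractions over $Z$.

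\begin{theorem}[{\cite[Theorem 1.1]{Bir21}}]\label{thm: BAB}
For fixed $n$ and $\delta>0$, the $\delta$-lc Fano varieties of dimension $n$ form a bounded family.
\end{theorem}

\begin{theorem}[{\cite[18.24]{Kol92}}]\label{thm: count}
Let $(X,B)$ be a $\Qq$-factorial projective lc pair of dimension $n$ and Picard number one, with $-(K_X+B)$ nef. Then the sum of the coefficients of $B$ is at most $n+1$.
\end{theorem}

\section{Proof of Theorem \ref{thm: global}}\label{sec: proof}

We argue by induction on $n$. Throughout this section, we assume Theorem \ref{thm: global} in dimensions less than $n$. We first deduce a local statement in dimension $n$.

\begin{proposition}\label{prop: local}
For every DCC set $\Ii$ there is a finite set $\Ii_1$ with the following property. Let $X$ be $\Qq$-factorial of dimension $n$, and let $\Theta(\lambda)=\sum\theta_k(\lambda)\Theta_k$ be a linear generalized divisor on $X/X$ with coefficients in $\Ii$, such that the pair is lc near $0$. Suppose that a prime divisor $E$ over $X$ satisfies
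\[
a(E,X,\Theta(\lambda))=0\text{ for all }\lambda,\qquad \ord_E\Theta_1>0.
\]
Then $\theta_1(1)\in\Ii_1$.
\end{proposition}

\begin{proof}
If $E$ is a divisor on $X$, then $E=\Theta_1$ and $\theta_1$ is the constant $1$. So assume that $E$ is exceptional.

Choose $c>0$ such that the pair is lc on $[0,2c]$, and let $f\colon Y\to X$ be a dlt modification of $(X,\Theta(c))$ extracting $E$. The log discrepancy of an $f$-exceptional divisor is affine in $\lambda$, non-negative on $[0,2c]$, and zero at $c$. Hence it vanishes identically. So $f$ is crepant for every $\lambda$ when the exceptional divisors are given coefficient $1$.

Let $\Theta_{1,Y}$ be the trace on $Y$ of the transform of $\Theta_1$. Then $f^*\Theta_1-\Theta_{1,Y}$ is effective, exceptional and non-zero. By the negativity lemma \cite[Lemma 3.6.2]{BCHM10}, one of its components $S$ is covered by $f$-contracted curves on which it is negative. On these curves $\Theta_{1,Y}$ is positive. Let $F$ be a general fiber of the Stein factorization of $S\to f(S)$. Then $0<\dim F<n$ and
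\begin{equation}\label{eq: nontrivial}
\Theta_{1,Y}|_F\not\equiv0.
\end{equation}

Adjunction to $S$ and restriction to $F$ give a pair $(F,\Theta_F(\lambda))$ which is lc near $0$, with $K_F+\Theta_F(\lambda)\equiv0$. The nef components keep their coefficients. A prime divisor has a coefficient of the form
\[
\varphi(\lambda)=\frac{m-1+\psi(\lambda)}{m},\qquad \psi=\sum_kr_k\theta_k,\quad r_k\in\Zz_{\ge0},
\]
where the constant $1$ is included among the $\theta_k$. In particular $\psi(0),\psi(1)\in\sum\Ii$.

Since $\varphi(0)\in D(\Ii)$, Theorem \ref{thm: BZ} shows that $\varphi(0)$ lies in a finite set. If $\varphi(0)<1$, then $m\le1/(1-\varphi(0))$ is bounded. If $\varphi(0)=1$, then $\varphi(1)\le1$ because the pair is lc near $0$, so $\varphi(1)\in D(\Ii)$. In both cases $\varphi(1)$ lies in a fixed DCC set. Hence Theorem \ref{thm: global} applies to $F$.

It follows that there are only finitely many $\varphi$. If $\varphi$ is the constant $1$, then $\psi(1)=1$. Otherwise $\varphi(0)<1$ or $\varphi(1)<1$, so $m$ is bounded. Thus $\psi(1)$ lies in a finite set.

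By \eqref{eq: nontrivial}, either $\Theta_1$ restricts to a non-trivial nef component on $F$, or $r_1>0$ for some prime divisor on $F$. In the first case we are done by Theorem \ref{thm: global} for $F$, and in the second by Lemma \ref{lem: finite}.
\end{proof}

We now study a hypothetical counterexample to Theorem \ref{thm: global}.

\begin{definition}
A \emph{bad sequence} is a sequence $(X_i,\Theta_i(\lambda))$ satisfying conditions (1)--(4) of Theorem \ref{thm: global} for some DCC set, such that each $X_i$ is $\Qq$-factorial and klt, and each $\Theta_i$ has a non-trivial component $C_i$ whose coefficient $c_i$ in $\Theta_i(1)$ is positive and strictly increasing in $i$.

A \emph{special divisor} of the sequence is a choice of prime divisors $S_i\subseteq X_i$ whose coefficients satisfy $\theta_{S_i}(0)=1$ and $\lim_i\theta_{S_i}(1)=1$.
\end{definition}

Note that $\theta_{S_i}(1)\le1$, since the pairs are lc near $0$. When we speak of $k$ special divisors, they are distinct on each $X_i$. We pass to subsequences freely.

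\begin{lemma}\label{lem: mmp}
If there is a bad sequence with $k\ge0$ special divisors, then there is one with $k$ special divisors in which every variety has Picard number one.
\end{lemma}

\begin{proof}
Set
\[
A_i=\sum_{S\text{ special}}(1-\theta_{S_i}(1))S_i.
\]
We may assume that $A_i\ne0$ for all $i$, or that $A_i=0$ for all $i$. In the second case $C_i$ is not one of the special divisors for $i\gg1$, and we redefine
\[
A_i=\tfrac12(c_{i+1}-c_i)C_i.
\]
In both cases the following hold.
\begin{enumerate}
\item[(a)] Every special divisor has constant coefficient $1$ in $\Theta_i(\lambda)+\lambda A_i$.
\item[(b)] For any $\tau_i\in[0,1)$, the coefficients of $\Theta_i(1)+\tau_iA_i$ lie in a DCC set. If we choose a component of $A_i$ for infinitely many $i$, then the chosen components have infinitely many different coefficients in $\Theta_i(1)+\tau_iA_i$.
\end{enumerate}
Indeed, in (b) the coefficients of the components of $A_i$ are less than $1$ and tend to $1$ in the first case, and they are strictly increasing in the second.

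For fixed $i$ and $0<\eta\ll\lambda\ll1$, the generalized divisor $\Theta_i(\lambda)-\eta A_i$ has non-negative coefficients and defines an lc pair. Moreover,
\[
K_{X_i}+\Theta_i(\lambda)-\eta A_i\equiv-\eta A_i
\]
is not pseudo-effective. So there is a $(-A_i)$-MMP $X_i\dashrightarrow Y_i$ ending with a Mori fiber space $Y_i\to T_i$. We keep the same notation for transforms on $Y_i$. As $K_{X_i}+\Theta_i(\lambda)\equiv0$, the map is crepant for $\Theta_i(\lambda)$ for every $\lambda$. Thus $(Y_i,\Theta_i(\lambda))$ satisfies (1)--(4).

\medskip

We claim that $(Y_i,\Theta_i(\lambda)+\lambda A_i)$ is lc near $0$ for $i\gg1$. Fix a log resolution of $(Y_i,\Theta_i)$ carrying the nef components. Only the finitely many divisors $E$ on it with $a(E,Y_i,\Theta_i(0))=0$ affect log canonicity near $0$. For such an $E$,
\[
a(E,Y_i,\Theta_i(\lambda)+\lambda\tau A_i)=\lambda(\alpha_E-\tau\ord_EA_i)
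\]
with $\alpha_E\ge0$. Suppose that the claim fails for infinitely many $i$. For these $i$,
\[
\tau_i\coloneqq\min\Big\{\frac{\alpha_E}{\ord_EA_i}\ \Big|\ \ord_EA_i>0\Big\}
\]
lies in $[0,1)$. The pair $(Y_i,\Theta_i(\lambda)+\lambda\tau_iA_i)$ is lc near $0$. A divisor $E$ attaining the minimum has log discrepancy identically zero, and some component of $A_i$ has positive order along $E$. By (b), this contradicts Proposition \ref{prop: local}. The claim follows.

\medskip

Let $p\colon W\to X_i$ and $q\colon W\to Y_i$ be a common resolution. Then $q^*A_i=p^*A_i+N$, where $N\ge0$ contains every divisor contracted by $X_i\dashrightarrow Y_i$. If a special divisor $S_i$ were contracted, (a) would give
\[
a(S_i,Y_i,\Theta_i(\lambda)+\lambda A_i)=-\lambda\mult_{S_i}N<0\quad\text{for }\lambda>0.
\]
So by the claim, no special divisor is contracted for $i\gg1$.

Some component of $A_i$ is ample over $T_i$. By (b) with $\tau_i=0$, we may assume that its coefficient in $\Theta_i(1)$ is positive and strictly increasing. If $\dim T_i>0$ for infinitely many $i$, then restriction to general fibers contradicts Theorem \ref{thm: global} in lower dimension. Hence $T_i$ is a point for $i\gg1$, and $(Y_i,\Theta_i(\lambda))$ is the required sequence.
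\end{proof}

\begin{lemma}\label{lem: extract}
If there is a bad sequence of Picard number one with $k$ special divisors, then there is a bad sequence with $k+1$ special divisors.
\end{lemma}

\begin{proof}
The $X_i$ are Fano, since $-K_{X_i}\equiv\Theta_i(1)$ has positive degree. Suppose that infinitely many of them are $\delta$-lc for one $\delta>0$. By Theorem \ref{thm: BAB}, these have very ample divisors $H_i$ such that the integers
\[
-K_{X_i}\cdot H_i^{n-1}=\Theta_i(1)\cdot H_i^{n-1}
\]
are bounded. The right side is $c_i$ plus a finite sum of coefficients of $\Theta_i(1)$. This contradicts Lemma \ref{lem: finite}.

Hence there are exceptional divisors $E_i$ over $X_i$ with $a(E_i,X_i)\to0$. By \cite[Corollary 1.4.3]{BCHM10}, there is a $\Qq$-factorial klt model $X_i'\to X_i$ extracting exactly $E_i$. Let $e_i(\lambda)$ be the coefficient of $E_i$ in the crepant pullback of $\Theta_i(\lambda)$. By \eqref{eq: discrepancy},
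\begin{equation}\label{eq: lower}
e_i(\lambda)\ge1-a(E_i,X_i)\quad\text{for }\lambda\in[0,1].
\end{equation}
Since $e_i(0)\le1$, the numbers $e_i(0)$ tend to $1$ and form a DCC set. Theorem \ref{thm: BZ} gives $e_i(0)=1$ for $i\gg1$. Log canonicity near $0$ then gives $e_i(1)\le1$, and $e_i(1)\to1$ by \eqref{eq: lower}.

So the crepant pullbacks to $X_i'$ form a bad sequence. The divisors $E_i$ and the transforms of the given special divisors are special.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: global}]
The assertion on $\theta_k(0)$ is Theorem \ref{thm: BZ}. Suppose that the assertion on $\theta_k(1)$ fails. Taking dlt modifications as in the proof of Proposition \ref{prop: local}, we obtain a bad sequence. Applying Lemmas \ref{lem: mmp} and \ref{lem: extract} in turn, we obtain a bad sequence of Picard number one with $n+2$ special divisors.

Let $B_i$ be the divisorial part of $\Theta_i(0)$. Then $(X_i,B_i)$ is lc. The divisor $-(K_{X_i}+B_i)$ has non-negative degree, so it is nef. But $B_i$ has at least $n+2$ coefficients equal to $1$, contrary to Theorem \ref{thm: count}.
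\end{proof}

In particular, Proposition \ref{prop: local} holds in every dimension.

\section{Proofs and remarks}\label{sec: final}

\subsection{Proofs of theorems and corollaries}

We first describe the facets of an $\Rr$-complementary polytope.

\begin{lemma}\label{lem: facets}
Let $X$ be $\Qq$-factorial and of Fano type over $Z$, and let $\Theta$ be a generalized divisor on $X/Z$. Then $(X/Z,\Theta)$ is $\Rr$-complementary if and only if, for every birational contraction $X\dashrightarrow X'$ as in Section \ref{subsec: fano},
\begin{enumerate}
\item $(X',\Theta)$ is lc, and
\item $-(K_{X'}+\Theta)$ is nef over $T$ for every extremal contraction $X'\to T$ of fiber type over $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(X,\Theta+G)$ is lc and $K_X+\Theta+G\sim_{\Rr,Z}0$. Every birational contraction over $Z$ is crepant for this pair. The transform of $G$ is effective, so (1) and (2) follow.

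Conversely, run a $-(K_X+\Theta)$-MMP over $Z$. By (2), it ends with a model $X'$ on which $-(K_{X'}+\Theta)$ is semiample over $Z$. By (1) and Bertini's theorem, there is $G'\ge0$ such that $(X',\Theta+G')$ is lc and $K_{X'}+\Theta+G'\sim_{\Rr,Z}0$. On a common resolution,
\[
q^*(K_{X'}+\Theta)=p^*(K_X+\Theta)+N,\qquad N\ge0.
\]
Set $G=p_*(N+q^*G')\ge0$. Then $K_X+\Theta+G\sim_{\Rr,Z}0$, and $(X,\Theta+G)$ is crepant to $(X',\Theta+G')$, hence lc.
\end{proof}

\begin{lemma}\label{lem: convex}
Let $Q$ be a compact convex polytope, and let $h_1\le h_2\le\cdots$ be concave real functions on $Q$. Suppose that
\begin{enumerate}
\item for each $q\in Q$, the sequence $h_i(q)$ is eventually constant, with value $h(q)$, and
\item for all $q,q'\in Q$, the function $h(q+\lambda(q'-q))$ is affine for small $\lambda\ge0$.
\end{enumerate}
Then $h_i=h$ for $i\gg1$.
\end{lemma}

\begin{proof}
Otherwise there are $q_i\in Q$ with $h_i(q_i)<h(q_i)$ for all $i$. After passing to a subsequence, we can write
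\[
q_i=q+\epsilon_{i,1}u_1+\cdots+\epsilon_{i,r}u_r.
\]
Here $q\in Q$, $r\ge0$, the $u_j$ are orthonormal, $\epsilon_{i,j}>0$, and $\epsilon_{i,j}/\epsilon_{i,j-1}\to0$, with $\epsilon_{i,0}=1$. To see this, take a limit $q$ of the $q_i$ and a limit $u_1$ of the directions of $q_i-q$, project to $u_1^\perp$, and repeat until the projections vanish. Put $q_i^j=q+\sum_{l\le j}\epsilon_{i,l}u_l$.

We construct simplices $\sigma_j\subseteq Q$ with affine span $q+\langle u_1,\ldots,u_j\rangle$, such that $h$ is affine on $\sigma_j$ and, for some $\kappa_j>0$ and all $i\gg1$, every barycentric coordinate of $q_i^j$ in $\sigma_j$ is at least $\kappa_j\epsilon_{i,j}$. Start with $\sigma_0=\{q\}$.

Given $\sigma_j$ with $j<r$, let $b$ be its barycenter. The tangent cone of $Q$ is the same closed polyhedral cone at all points of the relative interior of $\sigma_j$. It contains $(q_i-q_i^j)/\epsilon_{i,j+1}$ for $i\gg1$, so it contains $u_{j+1}$. By (2), there is $\eta>0$ such that $p=b+\eta u_{j+1}$ lies in $Q$ and $h$ is affine on $[b,p]$. Let $\sigma_{j+1}$ be the convex hull of $\sigma_j$ and $p$.

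Let $\ell$ be the affine function agreeing with $h$ at the vertices of $\sigma_{j+1}$. Then $h-\ell$ is concave and non-negative on $\sigma_{j+1}$. It vanishes at the midpoint of $[b,p]$, which is a relative interior point. Hence $h=\ell$ on $\sigma_{j+1}$. The bound on the barycentric coordinates follows from $\epsilon_{i,j+1}/\epsilon_{i,j}\to0$ and
\[
q_i^{j+1}=q_i^j+\frac{\epsilon_{i,j+1}}{\eta}(p-b).
\]
This completes the construction.

For $i\gg1$ we have $q_i\in\sigma_r$, and $h_i=h$ at the vertices of $\sigma_r$ by (1). As $h_i$ is concave and $h$ is affine on $\sigma_r$, we get $h_i(q_i)\ge h(q_i)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $R_i=R(X_i/Z_i,\Delta_i;D_{i,1},\ldots,D_{i,s})$ be an increasing sequence. We may assume that $R_1\neq\emptyset$. A small $\Qq$-factorialization does not change $R_i$, so we may also assume that $X_i$ is $\Qq$-factorial. We use induction on $s$, the case $s=0$ being trivial.

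By Lemma \ref{lem: facets} and \eqref{eq: discrepancy}, $R_i$ is defined in $\Rr^s_{\ge0}$ by finitely many inequalities $\sum_jm_jt_j\le m_0$ with $m_1,\ldots,m_s\ge0$. Each comes from a divisor over a contraction $X_i'$, or from a fiber type contraction $X_i'\to T_i$.

If some $R_i$ is unbounded, then some variable occurs in none of its inequalities. This $R_i$ and all later ones contain the corresponding coordinate ray. So they are products of $\Rr_{\ge0}$ with polytopes for $s-1$ testing divisors, and we are done by induction. Assume therefore that every $R_i$ is bounded. By induction we may assume that $Q=R_i\cap\{t_s=0\}$ is independent of $i$. Then
\[
R_i=\{(q,t_s)\mid q\in Q,\ 0\le t_s\le h_i(q)\},
\]
where $h_i$ is a minimum of finitely many affine functions and $h_i\le h_{i+1}$.

\medskip

\noindent{\bf Claim.} Let $q,q'\in Q$ and $q(\lambda)=q+\lambda(q'-q)$. Let $\ell_i$ be the affine function with $\ell_i(\lambda)=h_i(q(\lambda))$ for small $\lambda\ge0$. If the sequence $\ell_i(1)$ is non-negative and non-decreasing, then it is eventually constant.

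\medskip

Suppose instead that it is strictly increasing along a subsequence. Set
\[
\Theta_i(\lambda)=\Delta_i+\sum_{j<s}q_j(\lambda)D_{i,j}+\ell_i(\lambda)D_{i,s}.
\]
Both $\ell_i(0)=h_i(q)$ and $\ell_i(1)$ are non-negative and non-decreasing. So the coefficients of $\Theta_i(0)$ and $\Theta_i(1)$ lie in one DCC set. By Lemma \ref{lem: facets}, the pair is lc near $0$ on every contraction $X_i'$. Moreover, one of the inequalities with $m_s>0$ is an equality at $(q(\lambda),\ell_i(\lambda))$ for all $\lambda$.

If this inequality comes from a divisor $E$ over $X_i'$, then $a(E,X_i',\Theta_i(\lambda))=0$ for all $\lambda$, and some component of $D_{i,s}$ has positive order along $E$. We apply Proposition \ref{prop: local}. If it comes from $X_i'\to T_i$, then $K_{X_i'}+\Theta_i(\lambda)$ is numerically trivial on a general fiber, and some component of $D_{i,s}$ is ample on that fiber. We apply Theorem \ref{thm: global} to the fiber.

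In both cases, some component of $D_{i,s}$ has a coefficient in $\Theta_i(1)$ which lies in a fixed finite set. This coefficient has the form
\[
\delta_i+\sum_{j<s}q'_jd_{i,j}+\ell_i(1)d_{i,s},\qquad \delta_i,d_{i,j}\in\Ii,\quad d_{i,s}>0.
\]
Along a subsequence on which $\delta_i$ and all the $d_{i,j}$ are non-decreasing, it is strictly increasing. This contradiction proves the claim.

\medskip

The claim with $q'=q$ gives condition (1) of Lemma \ref{lem: convex}. To check condition (2), fix $q,q'$ and discard finitely many terms so that $h_i(q)$ is constant. Move $q'$ towards $q$ so that $h_1$ is affine on $[q,q']$. Then $\ell_i(1)$ is non-decreasing and $\ell_1(1)=h_1(q')\ge0$. By the claim, there is $i_0$ with $\ell_i=\ell_{i_0}$ for all $i\ge i_0$. By concavity,
\[
h_{i_0}(q(\lambda))\le h_i(q(\lambda))\le\ell_{i_0}(\lambda)\quad\text{for }i\ge i_0,\ \lambda\in[0,1].
\]
The outer terms agree for small $\lambda$, which gives condition (2). By Lemma \ref{lem: convex}, the sequence $R_i$ stabilizes.
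\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: lct}]
For a prime divisor $E$ over $X$ we have
\[
a\big(E,X,\Delta+\textstyle\sum t_jD_j\big)=a(E,X,\Delta)-\sum t_j\ord_ED_j,
\]
where $\ord_ED_j\ge0$ by the negativity lemma. In an increasing sequence of polytopes, the set of coordinates which vanish identically stabilizes. Discarding those testing divisors, we may assume that for each $j$ the pair $(X,\Delta+tD_j)$ is lc for some $t>0$.

Let $f\colon(Y,\Delta_Y)\to(X,\Delta)$ be a dlt modification. Then $\ord_ED_j=0$ for every $f$-exceptional $E$. So the pullback of $D_j$ is its transform $D_{j,Y}$, which has coefficients in $\Ii$. As $Y$ is $\Qq$-factorial and klt, it is of Fano type over itself, and the polytope equals $R(Y/Y,\Delta_Y;D_{1,Y},\ldots,D_{s,Y})$. Now apply Theorem \ref{thm: main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: invariant}]
Write $a=1-j_0/r$, where $r=2k+1$ and $1\le j_0\le k$. The odd number $r$ may be taken arbitrarily large. For $1\le l\le k$, set $\epsilon_l=0$ if $l=j_0$, and $\epsilon_l=1$ otherwise. Define
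\[
b_l=2r^2+2l^2+\epsilon_l,\qquad f(z,u)=\sum_{l=1}^kz^{2b_l-4lr}u^{b_l}.
\]
All exponents are positive and the monomials are distinct. Let $\mu_r$ act on $(x,y,z,u)$ with weights $(0,0,1,-2)$, so that $f$ is invariant. Put
\[
\tilde X=\{xy=f(z,u)\}\subseteq\mathbb A^4,\qquad X=\tilde X/\mu_r.
\]
Let $o\in X$ be the image of the origin, and let $\Gamma$ act by exchanging $x$ and $y$.

The hypersurface $\tilde X$ is smooth outside the curve $\{x=y=f=0\}$, so it is normal. The action of $\mu_r$ on it is free outside the curve $\{z=u=xy=0\}$. Its canonical sheaf is generated by $zu\,\Omega$, where
\[
\Omega=\frac{dz}{z}\wedge\frac{du}{u}\wedge\frac{dx}{x}.
\]
This generator has weight $-1$. Hence $K_X$ has Cartier index $r$ at $o$.

The coordinates $z,u,x$ identify $X$ birationally with the torus whose lattice of one-parameter subgroups is
\[
N=\Zz^3+\Zz\cdot\tfrac1r(1,-2,0).
\]
For a prime divisor $E$ over $X$, set $\alpha=\frac1r\ord_E(z^r)$, $\beta=\frac1r\ord_E(u^r)$ and $\gamma=\ord_E(x)$. Then $\alpha,\beta\ge0$ and
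\begin{equation}\label{eq: toric}
a(E,X)=(1+\ord_E\Omega)+\alpha+\beta.
\end{equation}
The first term is the log discrepancy of $E$ with respect to a complete toric variety and its toric boundary. So it is a non-negative integer, and it is zero exactly when $E$ is toric, that is, when $\ord_E$ is the monomial valuation of a primitive vector $(\alpha,\beta,\gamma)\in N$. A toric valuation with $\alpha=\beta=0$ gives $x$ and $y$ opposite non-zero orders, so it has no center on $X$. Thus $X$ is klt.

Suppose that $E$ has center $o$ and $a(E,X)<1$. Then $\alpha,\beta>0$, and by \eqref{eq: toric}, $E$ is toric with $\alpha+\beta<1$. The integer $2\alpha+\beta$ must then be $1$. Hence
\[
(\alpha,\beta)=\Big(\frac jr,\,1-\frac{2j}r\Big),\qquad a(E,X)=1-\frac jr
\]
for some $1\le j\le k$. The order of the $l$-th monomial of $f$ along $E$ is
\[
b_l-4lj=2(r^2-j^2)+2(l-j)^2+\epsilon_l.
\]
Therefore $\ord_E(f)=2(r^2-j^2)+\epsilon_j$. If $\ord_E$ is $\Gamma$-invariant, then $\ord_E(f)=2\ord_E(x)$ is even, so $j=j_0$. This shows that $\mld_o^\Gamma(X)\ge a$.

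Conversely, take $j=j_0$ and $\gamma=r^2-j_0^2$. The vector $(\alpha,\beta,\gamma)\in N$ is primitive because $2\alpha+\beta=1$. The corresponding divisor $E$ satisfies $\ord_E(x)=\ord_E(y)=\gamma>0$, so it has center $o$, and $a(E,X)=a$. For $g_m\in\Cc(z,u)^{\mu_r}$ we have
\[
\ord_E\Big(\sum_m g_mx^m\Big)=\min_m\{\ord_E(g_m)+m\gamma\}=\ord_E\Big(\sum_m g_mf^mx^{-m}\Big).
\]
Since the involution sends $x$ to $f/x$, the valuation $\ord_E$ is $\Gamma$-invariant. Thus $\mld_o^\Gamma(X)=a$.
\end{proof}

\subsection{Concluding remarks}

In Theorem \ref{thm: main}, the Fano type hypothesis is used only to describe the facets. Proposition \ref{prop: local}, Theorem \ref{thm: global} and Lemma \ref{lem: convex} do not need it. So the proof applies to any class of varieties for which Lemma \ref{lem: facets} holds with finitely many contractions.

\medskip

The germs in Theorem \ref{thm: invariant} have real forms given by $x_1^2+x_2^2=f$. Complex conjugation exchanges $x=x_1+\sqrt{-1}\,x_2$ and $y=x_1-\sqrt{-1}\,x_2$. So the same computation shows that the ACC fails over $\Rr$ if only geometrically irreducible divisors are counted.

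\medskip

Finally, the usual minimal log discrepancy of these germs is $\frac{r+1}{2r}$, attained at $j=k$ and $\gamma=1$. These numbers decrease, as Shokurov's conjecture predicts. For $j_0<k$, none of the divisors computing them is invariant. A proof of the conjecture which looks for a divisor of smaller log discrepancy must therefore be allowed to break the symmetries of the singularity.

\end{document}
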